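\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}{\mathbb{E}}
\newcommand{\dq}{\frac{d^3q}{(2\pi)^3}}
\begin{document}
\title{Gravity, Hard-Sphere Bosons and the Critical Occupation Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gaussian ansatz predicts that a Bose gas of zero scattering length collapses
above a critical occupation number if gravity has one large extra dimension.
We treat the $N$-body problem for hard spheres, of positive scattering length,
with the attraction $-\kappa/r^{n+1}$ due to $n$ extra dimensions. For $n=2$ we
prove that, as $\kappa\to0$, the smallest number of bosons that binds is
$(\Lambda_2+o(1))\,\kappa^{-1}\exp(2/\kappa+\gamma+1/2)$. Here $\gamma$ is
Euler's constant and $\Lambda_2$ is the sharp constant of a one-body variational
problem. For $n=1$ and $n=2$ we also obtain the ground state energy on both
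sides of the threshold. It is given by a Gross-Pitaevskii functional, whose
kernel for $n=2$ is logarithmic in momentum. For $n\ge3$ weak gravity binds no
number of bosons.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Gravity may be feeble at long distances because its flux spreads into hidden
directions. With $n$ large extra dimensions (LED), the potential between two
masses grows like $r^{-n-1}$ below the compactification scale \cite{add}.
Bose-Einstein condensates (BEC) have been proposed as probes of such forces,
through their phase evolution near a source mass \cite{dg} and through their
collective modes \cite{gl}.

Das Gupta asked whether the mutual LED attraction of the atoms can destabilize a
BEC \cite{src}. With a Gaussian trial function in the Gross-Pitaevskii equation
(GPE), and the scattering length set to zero, he found a critical occupation
number for $n=1$. He left $n\ge2$ open. The case $n=1$ without contact
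repulsion is now well understood. Lushnikov identified the exact mean field
threshold \cite{lush}. Ma, Miao, Rosenzweig and Zheng proved scattering below
it \cite{mmrz}, and Gu and Yang proved uniqueness of the critical profile
\cite{gy}. Frank, Hoffmann-Ostenhof, Laptev and Solovej showed that the same
threshold is asymptotically exact for $N$ point particles \cite{fhls},
sharpening the bounds of Ref.~\cite{hhlt}.

These results do not extend to $n=2$. The potential $r^{-3}$ is not integrable
at either end, so it has no scattering length and the mean field integral
diverges. The derivation of the Gross-Pitaevskii energy by Lieb, Seiringer and
Yngvason requires a repulsive potential with faster decay \cite{lsy}. Its
extensions to partly attractive forces \cite{ly2} and to dipolar forces, whose
angular average vanishes \cite{triay}, do not cover this case either.

In this paper we keep a repulsive core and work with the $N$-body Hamiltonian.
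The main result is the critical number for $n=2$, including its prefactor,
together with the effective functional that determines it. Heuristically, the
attraction makes the scattering length decrease logarithmically with distance,
and binding sets in where it changes sign. A running coupling plays a similar
role in the two-dimensional droplets of Hammer and Son \cite{hs}. To prove the
result we must control a near cancellation between repulsion and attraction,
and we must show that dense clusters do not bind first. The same proof gives,
for $n=1$, the finite energy that replaces the collapse of Ref.~\cite{src}.

\section{Hard-Sphere Hamiltonian and Gravity with Large Extra Dimensions}

Consider $N$ bosons of mass $m$ that are hard spheres of diameter $a$, so that
$a$ is the scattering length of the core. They attract with the potential
$-Gm^2R^n/r^{n+1}$, where $R$ is the compactification length up to a geometric
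factor. We take this power law at all distances, and return to the Newtonian
tail at the end of Sec.~IV. In units of $a$ and $\hbar^2/2ma^2$,
\begin{equation}\label{H}
H_N=T+\sum_i\frac{\omega^2|x_i|^2}{\ell^4}
-\sum_{i<j}\frac{\kappa}{|x_i-x_j|^{n+1}},\qquad
T=-\sum_i\Delta_i,\qquad \kappa=\frac{2Gm^3R^n}{\hbar^2a^{n-1}} .
\end{equation}
The form domain consists of symmetric $H^1$ functions of finite energy that
vanish whenever some $|x_i-x_j|\le1$. Let $E_N$ be the bottom of the spectrum.
Without the trap ($\omega=0$) we have $E_{N+1}\le E_N\le0$, since a particle can
be sent to infinity. The critical number $N_c$ is the least $N$ with $E_N<0$ at
$\omega=0$.

For $n=1,2$ we define a length $\ell$, a number $N_*$ and a kernel $W_n$ by
\begin{equation}\label{scales}
\begin{array}{llll}
n=1:\quad&\ell=1/\kappa,&N_*=1/\kappa,\quad&W_1(q)=4\pi-\pi^2/|q|,\\[2pt]
n=2:&\ell=\exp(2/\kappa+\gamma+1/2),\quad&N_*=\ell/\kappa,&W_2(q)=2\pi\ln|q| .
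\end{array}
\end{equation}
We also put $\nu=\ell/N_*$, which is $1$ for $n=1$ and $\kappa$ for $n=2$. With
$\rho=|\varphi|^2$ and $\hat\rho(q)=\int e^{-iq\cdot x}\rho\,d^3x$, the
effective energy is
\begin{equation}\label{GP}
e_n(\lambda,\omega)=\inf_{\|\varphi\|_2=1}\left\{
\int\big(|\nabla\varphi|^2+\omega^2|x|^2\rho\big)\,d^3x
+\lambda\int W_n(q)\,|\hat\rho(q)|^2\dq\right\}.
\end{equation}
It is finite, because $|\hat\rho|\le1$ and the negative part of $W_n$ is
integrable.

To locate its threshold, write
\[
K=\int|\nabla\varphi|^2,\quad I=\int\rho^2,\quad
D=\iint\frac{\rho(x)\rho(y)}{|x-y|^2}=2\pi^2\!\int\frac{|\hat\rho|^2}{|q|}\dq,
\quad Y=\int\ln|q|\,|\hat\rho|^2\dq .
\]
At $\omega=0$, dilating $\varphi$ by a factor $\sigma$ gives the energy
$\sigma^{-2}(K-\lambda D/2)+4\pi\lambda I\sigma^{-3}$ for $n=1$, and
$K\sigma^{-2}+2\pi\lambda(Y-I\ln\sigma)\sigma^{-3}$ for $n=2$. Varying
$\sigma$, we find that $e_n(\lambda,0)=0$ for $\lambda\le\Lambda_n$ and
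$e_n(\lambda,0)<0$ for $\lambda>\Lambda_n$, where
\begin{equation}\label{Lam}
\Lambda_1=2\inf_\varphi\frac KD,\qquad
\Lambda_2=\frac{e}{2\pi}\inf_\varphi\frac KI\,e^{Y/I}.
\end{equation}
The sharp Hardy-Littlewood-Sobolev and Sobolev inequalities \cite{ll}, with
constants $(4\pi^4)^{1/3}$ and $3(\pi/2)^{4/3}$, give $D\le4K/3$. Jensen's
inequality gives $e^{Y/I}\ge2\pi^2I/D$. With a Gaussian for the upper bounds,
\[
\tfrac32\le\Lambda_1\le3,\qquad
6.4<\tfrac{\pi e}{2}\Lambda_1\le\Lambda_2\le\tfrac32\sqrt\pi\,e^{2-\gamma/2}<14.8 .
\]
The Gaussian value $3/\kappa$ is the critical number of Ref.~\cite{src}, and
$\Lambda_1/\kappa$ is the threshold of Refs.~\cite{lush,fhls}.

\medskip\noindent\textbf{Theorem.} \emph{
(a) Let $n\in\{1,2\}$ and fix $\omega\ge0$. If $\kappa\to0$ and
$N/N_*\to\lambda\in(0,\infty)$, then $\ell^2E_N/N\to e_n(\lambda,\omega)$.}

\emph{(b) For $n=2$, as $\kappa\to0$,}
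\begin{equation}\label{main}
N_c=\big(\Lambda_2+o(1)\big)\,\frac1\kappa\,
\exp\Big(\frac2\kappa+\gamma+\frac12\Big).
\end{equation}

\emph{(c) For $n\ge3$ and $\kappa$ below a positive constant, $N_c=\infty$.}

\medskip
Part (c) is a simple consequence of bounds of Dyson's type, and is included to
complete the picture. Below, $c$ and $C$ are positive constants independent of
$\kappa$ and $N$. Inequalities between operators refer to quadratic forms on
functions that obey the hard-core condition. We write $f(r)=(1-1/r)_+$ for the
scattering solution of the core.

\section{Cell method, gravity and the kinetic energy of hard spheres}

Let $T_Q$ be the kinetic energy of $p$ hard spheres in a cube $Q$ of side $L$,
with no condition imposed on $\partial Q$. Given a partition of space into
cubes, we cut configuration space according to the cube in which each particle
lies. On each piece the occupation numbers $p_Q$ are constant and
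$T=\sum_QT_Q$, so inequalities for single cubes can be added. This is the cell
method of Lieb and Yngvason \cite{ly}. We start with a rough bound of a known
type \cite{dyson,lps}.

\medskip\noindent\textbf{Lemma 1.} \emph{$T_Q\ge c\,p^2/L^3$ for all $L$ and all
$p\ge2$.}

\emph{Proof.} Let $u\in H^1(Q)$ vanish within distance $1$ of some point of
$Q$. If $L\le1/2$ then $u=0$. Otherwise $u$ vanishes on a set of volume at least
$c$. The inequality $\|u-\bar u\|_6\le C\|\nabla u\|_2$, with $\bar u$ the mean,
then gives $|\bar u|\le C\|\nabla u\|_2$. Hence
$\|u\|_2^2\le CL^3\|\nabla u\|_2^2$. Now divide $Q$ into
$A^3$ equal cubes, with $A=\lfloor(p/2)^{1/3}\rfloor$. At least $p/2$ particles
share their small cube with another one. Applying the last inequality in the
coordinate of each of them gives an energy $cA^3/L^3\ge c'p/L^3$ per particle.
$\square$

\medskip
A dense cluster of $N$ spheres has size $N^{1/3}$. For $n=2$ it therefore feels
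one third of the logarithmic attraction felt by a cloud of size $\ell$. To
exclude it we need a constant above one third of the dilute value $4\pi$, at
every density. Dyson's constant is about $1/14$ of that value
\cite{dyson,ly}, so we need a better one.

\medskip\noindent\textbf{Lemma 2.} \emph{There is $L_0$ such that
$T_Q\ge1.4\,\pi\,p(p-1)/L^3$ for all $L\ge L_0$ and all $p$.}

\emph{Proof.} For each fixed $p$, the finite-box bound of Ref.~\cite{ly} gives
$\liminf_{L\to\infty}L^3\inf\mathrm{spec}\,T_Q\ge4\pi p(p-1)$. We may therefore
fix a small $\delta>0$ and assume that both $p$ and $L$ are large.

Put $\alpha=\delta p/L^3$, and let $\mathcal G$ be the Neumann Green function of
$-\Delta+\alpha$ in $Q$. Put $v(x)=1$ if
$\mathrm{dist}(x,\partial Q)\ge\sqrt L$, and $v(x)=27$ otherwise. The function
$\mathcal G(x,y)$ is a sum of Yukawa potentials centred at $x$ and at its mirror
images. The $26$ images in adjacent cubes are no closer to $y$ than $x$ is, and
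they are at distance at least $\sqrt L$ from $y$ if $v(x)=1$. By comparison with
an integral, the other images contribute at most
$C/(\alpha L^3)=C/(\delta p)$. So
\begin{equation}\label{green}
\mathcal G(x,y)\le\frac{(1+\delta)\,v(x)}{4\pi|x-y|}\qquad
\text{for }|x-y|\le\tfrac12 .
\end{equation}

In an allowed configuration, the balls $B_j$ of radius $1/2$ about the $x_j$ are
disjoint. Let $\mathcal G_i\le\mathcal G$ be the Green function with Dirichlet
conditions added on all $B_j$ with $j\ne i$, extended by zero. It does not
depend on $x_i$. The positive function $\phi_i=\mathcal G_iv$ solves
$(-\Delta+\alpha)\phi_i=v$ outside those balls. The ground state representation
in the variable $x_i$ then gives
$-\Delta_i+\alpha\ge v(x_i)/\phi_i(x_i)$. Summing over $i$ and using the
Cauchy-Schwarz inequality,
\[
T_Q+\alpha p\ge\frac{p^2}{\int_Qv(y)u(y)\,d^3y},\qquad
u(y)=\sum_i\frac{\mathcal G_i(x_i,y)}{v(x_i)} .
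\]
On $B_j$ only the term $i=j$ of $u$ survives, so eq.~(\ref{green}) gives
$u\le(1+\delta)/(4\pi|y-x_j|)$ there. Outside all the balls, $u$ solves
$(-\Delta+\alpha)u=0$ with Neumann conditions on $\partial Q$. The maximum
principle gives $u\le(1+\delta)/2\pi$ in that region.

We have $\int_{|y|<1/2}\big(\frac1{2|y|}-1\big)d^3y=\pi/12$. The layer where
$v\ne1$ has volume $O(L^{5/2})$ and meets $O(L^{5/2})$ balls. Thus
\[
\int_Qvu\le\frac{1+\delta}{2\pi}\Big(L^3+\frac{\pi p}{12}+CL^{5/2}\Big).
\]
Repeating the balls with period $L+1$ gives a sphere packing. By Rogers' bound
its density is below $0.78$ \cite{rogers}, so $\pi p/12\le0.39(L+1)^3$. Since
$2\pi/1.39>1.4\pi$, the lemma follows for small $\delta$. $\square$

\medskip
Next we resolve gravity into scales, in the spirit of Fefferman and de la Llave
\cite{fl}. Take nested dyadic grids whose cubes at level $k\in\mathbb Z$ have
side $b_k=2^kb$. Here $b=2^sB$, with $s$ uniform in $[0,1)$ and $B$ a large
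number fixed below. The grids have a common uniformly random orientation, and
each level is uniformly translated. We denote the average over grids by $\av$,
and define
\[
P_k=b_k^{-3}\sum_{Q\text{ at level }k}p_Q(p_Q-1).
\]
For fixed $s$, two points at distance $r$ share a level-$k$ cube with
probability $h(r/b_k)$. Here $h(r)$ is the mean of $\prod_{l=1}^3(1-r|e_l|)_+$
over unit vectors $e$. The average of $P_k$ at fixed $s$ is therefore
$2\sum_{i<j}U_k(x_i-x_j)$, where $U_k(x)=b_k^{-3}h(|x|/b_k)$ has integral one.
The Fourier transform $\hat h(u)$ is the directional mean of
$\prod_l[\sin(ue_l/2)/(ue_l/2)]^2$. Hence
\begin{equation}\label{hhat}
0\le\hat h(2u)\le\hat h(u)\le1,\qquad \hat h(u)=1-O(u^2),\qquad
\hat h\in L^1(\mathbb R^3).
\end{equation}
Averaging over $s$ turns a sum over $k$ into an integral with measure
$db_k/(b_k\ln2)$. This gives the exact decomposition
\begin{equation}\label{dec}
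\frac{\kappa}{|x|^{n+1}}=2\,\av\sum_k\kappa_kU_k(x),\qquad
\kappa_k=c_n\kappa\,b_k^{2-n},\qquad
c_n=\frac{\ln2}{2\int_0^\infty r^nh(r)\,dr}.
\end{equation}
In particular $c_2=2\pi\ln2$. The total attraction in eq.~(\ref{H}) is
$\av\sum_k\kappa_kP_k$.

The hard core forces $P_k=0$ when $b_k\le1/2$. Lemma 1 gives
\begin{equation}\label{crude}
P_k\le CT\quad\text{for all }k,\qquad
\sum_{i\ne j}\mathbf 1(|x_i-x_j|\le L)\le CL^3T\quad\text{for all }L,
\end{equation}
where the second bound uses randomly placed cubes of side $2L$. For $n\ge3$ the
sum of the $\kappa_k$ over $b_k>1/2$ is $O(\kappa)$. The attraction is then at
most $C\kappa T$, which proves part (c).

From now on $n\in\{1,2\}$, $N\le CN_*$, and $\kappa$ is small. We choose
\[
B=\kappa^{-1/10}\ \ (n=1),\qquad B=\kappa^{-40}\ \ (n=2),\qquad
\eta=b^{-1/20},\qquad\epsilon=B^{-3/80}.
\]
For a level-$0$ cube $Q$, let $Z_Q$ be the part of $\sum_{k\le0}\kappa_kP_k$ due
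to its subcubes. By Lemma 1, $Z_Q\le\tau T_Q$, with $\tau=C\kappa b$ for $n=1$
and $\tau=C\kappa\ln b$ for $n=2$. In both cases
\begin{equation}\label{small}
\eta+\tau^2+b^{-1}\ln b=o(\epsilon),\qquad\epsilon=o(\nu).
\end{equation}
Put $\mu_k=\int U_kf^2$. Then $0\le\mu_k\le1$ and $1-\mu_k\le C/b_k$. Cubes with
exactly two particles have to be treated with error $o(\nu)$.

\medskip\noindent\textbf{Lemma 3.} \emph{For two particles in a level-$0$ cube,
$(1-\epsilon)T_Q-Z_Q\ge2g/b^3$, where
$g=4\pi-\sum_{k\le0}\kappa_k\mu_k-C_1\epsilon$ and $C_1$ is a constant.}

\emph{Proof.} Let $\psi(x,y)$ be real, and write $T[\psi]$ for its kinetic
energy. If $T[\psi]\ge20\pi b^{-3}\|\psi\|^2$, the claim follows from
$Z_Q\le\tau T_Q$. Otherwise the Poincar\'e inequality lets us normalize the mean
of $\psi$ to one, and gives $\|\psi\|^2=b^6(1+O(1/b))$.

Write $\psi=f(|x-y|)+u$. Then $u$ vanishes on the core and has mean $O(1/b)$, so
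$b^{-2}\|u\|^2\le C(T[u]+b^2)$. Let $d=\mathrm{dist}(y,\partial Q)$. We have
$\int_Q|\nabla_xf|^2d^3x\ge4\pi-C/(1+d)$ and
$\int_Q(1+d)^{-1}d^3y\le Cb^2\ln b$. Therefore
$T[f]\ge8\pi b^3-Cb^2\ln b$.

Since $f$ is harmonic outside the core, Green's formula and the trace
inequality give, for fixed $y$,
\[
\Big|\int_Q\nabla_xf\cdot\nabla_xu\Big|
\le\|\nabla_xf\|_{L^{4/3}(\partial Q)}\|u\|_{L^4(\partial Q)}
\le\frac{C}{\sqrt{1+d}}
\big(\|\nabla_xu\|_{L^2(Q)}+b^{-1}\|u\|_{L^2(Q)}\big).
\]
Integrating over $y$, and doing the same with $x$ and $y$ exchanged, we get
\[
T[\psi]\ge8\pi b^3+\tfrac12T[u]-Cb^2\ln b .
\]
The level-$k$ cubes tile $Q$ and $f$ is radial, so
$\iint Z_Qf^2=2b^3\sum_{k\le0}\kappa_k\mu_k=O(\tau b^3)$. Using
$\psi^2\le(1+5\tau)f^2+(1+1/5\tau)u^2$ and $Z_Q\le\tau T_Q$,
\[
\iint Z_Q\psi^2\le2b^3\sum_{k\le0}\kappa_k\mu_k+C\tau^2b^3
+\big(\tau+\tfrac15\big)T[u].
\]
The terms in $T[u]$ have a nonnegative total. Subtracting and using
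eq.~(\ref{small}) proves the lemma. $\square$

\medskip
The next step transfers pair counts from level $0$ to all higher levels. It
uses an elementary form of Temple's inequality. Let $F$ be a function on $Q^p$
with mean $\bar F$, and suppose $0\le F\le F_0\le\alpha/L^2$. Then
\begin{equation}\label{temple}
\alpha T_Q+F\ge\bar F-F_0^2L^2/\alpha .
\end{equation}
Indeed, split $\psi$ into its constant part and a remainder $\psi'$. Then
$\langle F\rangle\ge\bar F\|\psi\|^2-F_0\|\psi'\|^2-2F_0\|\psi\|\|\psi'\|$ and
$T[\psi]\ge\pi^2L^{-2}\|\psi'\|^2$, which imply eq.~(\ref{temple}).

Let $P'$ be the part of $P_0$ that comes from cubes with exactly two particles.
Let $J_0$ be the lowest level with $b_{J_0}\ge2b^{11/10}N^{1/3}$.

\medskip\noindent\textbf{Lemma 4.} \emph{$P_k\le P_0+C\eta T$ for $k\ge0$, and
$P_k\le P'+C\eta T$ for $k\ge J_0$.}

\emph{Proof.} Define the convex function $\Phi_M(p)=p^2-p$ for $p\le M$ and
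$\Phi_M(p)=2Mp-M^2-p$ for $p\ge M$. For $0<z\le\infty$ put
$P_k^z=b_k^{-3}\sum_Q\Phi_{zb_k^3}(p_Q)$. This equals $P_k$ when $zb_k^3\ge N$.
We claim that
\begin{equation}\label{step}
P_k^z\le P_{k-1}^z+Cb_k^{-1/20}T\qquad
\text{if }k\ge1\text{ and }zb_{k-1}^3\ge b_k^{1/20}.
\end{equation}
Consider a cube of side $L=b_k$ with $p$ particles, and let $F$ be the
contribution of its eight children to $P^z_{k-1}$. There is nothing to prove if
$p\le1$. If $p\ge L^{1/20}$, convexity gives
$F\ge L^{-3}(\Phi_{zL^3}(p)-7p)$, and Lemma 1 gives
$7pL^{-3}\le CL^{-1/20}T_Q$. If $2\le p<L^{1/20}$, no truncation occurs. Then
$\bar F=p(p-1)L^{-3}$, and we may take $F_0=8L^{1/10-3}$ and $\alpha=L^{-1/20}$
in eq.~(\ref{temple}). The error there is $64L^{-3/4}L^{-3}\le CL^{-3/4}T_Q$.
This proves eq.~(\ref{step}). Summing it with $z=\infty$ gives the first
assertion.

For the second, let $k_1$ be the level with side $L=Ab$, where
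$\eta^{-2}\le A<2\eta^{-2}$. Take $z=\eta^{-2}L^{-3}$. We show that
\begin{equation}\label{jump}
P^z_{k_1}\le P'+C\eta T .
\end{equation}
A level-$k_1$ cube with $p\ge\eta^{-3}$ contributes at most
$2\eta^{-2}pL^{-3}\le2\eta p^2L^{-3}\le C\eta T_Q$ to the left side. If
$2\le p<\eta^{-3}$, let $F$ be the contribution of the cube to $P'$. Then
\[
\bar F=p(p-1)L^{-3}(1-A^{-3})^{p-2}\ge(1-\eta^3)\,p(p-1)L^{-3}.
\]
Apply eq.~(\ref{temple}) with $F_0=\eta^{-3}b^{-3}$ and $\alpha=\eta$. Since
$b=\eta^{-20}$, its hypothesis holds and its error is at most $32\eta^3L^{-3}$.
Lemma 1 absorbs both errors, which proves eq.~(\ref{jump}).

Finally, $L<2b^{11/10}=2\eta^{-22}$. So eq.~(\ref{step}) applies at every level
$k>k_1$, and $zb_k^3\ge N$ for $k\ge J_0$. Summing eq.~(\ref{step}) and adding
eq.~(\ref{jump}) completes the proof. $\square$

\medskip
We can now eliminate the hard core. The coupling that remains at level $J$ is
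\begin{equation}\label{gJ}
g_J=g-\sum_{k=1}^J\kappa_k=4\pi-\sum_{k\le J}\kappa_k\mu_k+o(\nu),
\end{equation}
where the last form holds for $b_J\le C\ell$. Let $J_1$ be the highest level
with $g_{J_1}\ge0$. Then $c\ell\le b_{J_1}\le C\ell$. For $n=1$ this follows by
summing a geometric series, and for $n=2$ from
$g_J=4\pi-2\pi\kappa\ln b_J+O(\kappa)$.

\medskip\noindent\textbf{Proposition.} \emph{Let $J$ depend only on $s$, with
$J_0\le J\le J_1$. Put $t=-\Delta(1-\ell\Delta)^{-1}$. Then}
\begin{equation}\label{red}
T-\sum_{i<j}\frac{\kappa}{|x_i-x_j|^{n+1}}\ge(1-2\epsilon)\sum_it_i
+\sum_{i<j}w(x_i-x_j),\qquad
w=2\,\av\Big[g_JU_J-\sum_{k>J}\kappa_kU_k\Big].
\end{equation}

\emph{Proof.} Fix the grid. Write $T=T_1+T_2$, where $T_1$ counts the gradient
in $x_i$ only when particle $i$ is alone in its level-$0$ cube. Put
$\theta=1.36\pi$. Use Lemma 3 in cubes with two particles. In cubes with more,
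use Lemma 2 and $Z_Q\le\tau T_Q$. The result is
\begin{equation}\label{base}
(1-\epsilon)T_2-\sum_{k\le0}\kappa_kP_k\ge\theta P_0+(g-\theta)P'.
\end{equation}
The sum $\sum_{k=1}^{J_0}\kappa_k$ is $o(1)$ for $n=1$. For $n=2$ it is at most
$\frac{2\pi}3\kappa\ln N+o(1)\le\frac{4\pi}3+o(1)$. In both cases it is less
than $\theta$. We can therefore bound the levels $1,\dots,J_0$ by a part of
$\theta P_0$, using the first half of Lemma 4. At higher levels either $P_0$ or
$P'$ can be used. The total weight available is $g$, so the right side of
eq.~(\ref{base}) is at least
$\sum_{k=1}^J\kappa_kP_k+g_JP_J-C\eta T$. Since $\eta=o(\epsilon)$,
\begin{equation}\label{grid}
T-\sum_k\kappa_kP_k\ge(1-\epsilon)T_1+\frac\epsilon2T+g_JP_J
-\sum_{k>J}\kappa_kP_k .
\end{equation}

The unused kinetic energy controls low momenta, an idea due to Lieb and
Seiringer \cite{ls}. Fix all coordinates except $x_i$. Let $X$ be the union of
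the level-$0$ cubes occupied by the other particles, so that $|X|\le Nb^3$. The
square of $\mathcal R=(1-\ell\Delta)^{-1/2}$ has a positive kernel bounded by
$1/(4\pi\ell|x-y|)$. The Schur test gives
$\|\mathcal R\mathbf 1_X\|^2\le C|X|^{2/3}/\ell=o(\epsilon^2)$. Hence
\[
\langle\psi,t\psi\rangle^{1/2}=\|\mathcal R\nabla\psi\|
\le\|\mathbf 1_{X^c}\nabla\psi\|+o(\epsilon)\|\nabla\psi\| .
\]
Squaring and summing over $i$ gives
$\sum_it_i\le(1+\epsilon)T_1+\epsilon T/4$. Insert this in eq.~(\ref{grid}) and
average over grids. $\square$

\section{Variational bounds, gravity and the critical occupation number}

The constants in $\ell$ for $n=2$ come from one Fourier transform. As $q\to0$,
$\int_q^\infty u^{-2}\sin u\,du=1-\gamma-\ln q+o(1)$. Also
$\int_1^\infty(f^2-1)\,dr/r=-3/2$. Therefore
\[
\widehat{f^2r^{-3}}(q)=-4\pi\big(\ln|q|+\gamma+\tfrac12\big)+\vartheta(q),
\]
where $\vartheta(q)\to0$ as $q\to0$ and $|\vartheta(q)|\le C\ln(2+|q|)$. By the
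definition of $\ell$,
\begin{equation}\label{FT}
8\pi-\kappa\,\widehat{f^2r^{-3}}(q/\ell)
=2\kappa W_2(q)-\kappa\,\vartheta(q/\ell).
\end{equation}

\medskip\noindent\emph{Upper bound in part (a).}
By density it is enough to take a real normalized $\varphi\in C_c^\infty$ in
eq.~(\ref{GP}). Put $\varphi_\ell=\ell^{-3/2}\varphi(\cdot/\ell)$,
$\rho_\ell=\varphi_\ell^2$ and $f_*=\min\{1,f/f(\sqrt\ell)\}\ge f$. Then
\[
\int(1-f_*^2)\le C\ell,\qquad\int|\nabla f_*|\le C\sqrt\ell,\qquad
\int|\nabla f_*|^2=\frac{4\pi}{1-\ell^{-1/2}} .
\]
We use the Jastrow function $\Psi=\Phi F$, with $\Phi=\prod_i\varphi_\ell(x_i)$
and $F=\prod_{i<j}f_*(|x_i-x_j|)$. Put $\delta=N/\ell^2$, which is $o(\nu)$.

The factors $f_*^2$ that involve a given particle have a product between
$1-\sum(1-f_*^2)$ and $1$. Removing one particle therefore changes $\|\Psi\|^2$
by a factor $1+O(\delta)$. It follows that the normalized one-particle density
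is at most $(1+C\delta)\rho_\ell$. Using this bound for the remaining particles,
the same estimate shows that the one- and two-particle densities are
$\rho_\ell(1+O(\delta))$ and
$\rho_\ell(x)\rho_\ell(y)f_*(|x-y|)^2(1+O(\delta))$.

Integration by parts gives
\[
\int|\nabla_1\Psi|^2=\int F^2\Phi(-\Delta_1\Phi)+\int\Phi^2|\nabla_1F|^2 .
\]
After division by $\|\Psi\|^2$, the first term is $\ell^{-2}(K+O(\delta))$. In
the second, bound by one the undifferentiated factors that involve the
particles in the differentiated ones. The diagonal terms then give at most
$4\pi N\ell^{-3}I\,(1+O(\delta+\ell^{-1/2}))$. The off-diagonal terms give at
most $CN^2\ell^{-5}=C\delta N\ell^{-3}$. Since $N\ell^{-3}\le C/(\nu\ell^2)$,
all the errors are $o(\ell^{-2})$, and
\[
\frac{\ell^2E_N}{N}\le K+\omega^2\!\int|x|^2\rho
+\frac{N}{N_*}\int\frac{8\pi-\kappa\,\widehat{f^2r^{-n-1}}(q/\ell)}{2\nu}\,
|\hat\rho(q)|^2\dq+o(1).
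\]
The last integral tends to $\int W_n|\hat\rho|^2d^3q/(2\pi)^3$. For $n=2$ this
follows from eq.~(\ref{FT}), and for $n=1$ from monotone convergence in position
space. So $\limsup\ell^2E_N/N\le e_n(\lambda,\omega)$.

\medskip\noindent\emph{Lower bound in part (a).}
Apply the Proposition with $\ell^{9/10}\le b_J<2\ell^{9/10}$. Then
$w(0)\le C\ell^{-27/10}=o(\ell^{-2})$, and
\[
\hat w(q)=2\,\av\Big[g_J\hat h(b_J|q|)-\sum_{k>J}\kappa_k\hat h(b_k|q|)\Big].
\]
For every fixed $q_0$ we claim that
\begin{equation}\label{low}
\sup_{0<|q|\le q_0}\Big|\frac{\hat w(q/\ell)}{2\nu}-W_n(q)\Big|\to0 .
\end{equation}
On this range $\hat h(b_J|q|/\ell)=1-o(\nu)$. For $n=1$ we have $g_J\to4\pi$ and
$\sum_{k\le J}\kappa_k\to0$. So eq.~(\ref{low}) follows from eq.~(\ref{dec}) and
$\widehat{r^{-2}}=2\pi^2/|q|$. For $n=2$, multiply eq.~(\ref{dec}) by $f^2$ and
use
\[
\widehat{f^2U_k}(q)=\mu_k+O(b_k^2q^2)\quad(k\le J),\qquad
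\widehat{f^2U_k}(q)=\hat h(b_k|q|)+O(1/b_k)\quad(k>J).
\]
With eq.~(\ref{gJ}) this gives
$\hat w(q/\ell)=8\pi-\kappa\,\widehat{f^2r^{-3}}(q/\ell)+o(\kappa)$. Then
eq.~(\ref{low}) follows from eq.~(\ref{FT}).

For larger momenta we use $g_J\ge\sum_{J<k\le J_1}\kappa_k$. By
eq.~(\ref{hhat}), $\hat w(q)\ge-2\av\sum_{k>J_1}\kappa_k\hat h(b_k|q|)$. Since
$\kappa_k/\nu=c_n(b_k/\ell)^{2-n}$ and $b_{J_1}\ge c\ell$, the negative part of
$\hat w$ obeys
\begin{equation}\label{high}
\int_{|q|>q_0}\frac{\hat w(q/\ell)_-}{\nu}\,d^3q\le
\delta(q_0):=C\int_{|u|>cq_0}\hat h(|u|)\,d^3u ,
\end{equation}
and $\delta(q_0)\to0$ as $q_0\to\infty$.

Now rescale lengths by $\ell$, and let $\rho_N=N^{-1}\sum_i\delta_{x_i}$. For
real measures define the nonnegative forms
\[
\mathcal D_\pm(\rho,\rho')=\int_{|q|\le q_0}(W_n)_\pm\,\hat\rho\,
\overline{\hat\rho'}\dq ,
\]
and put $\mathcal D=\mathcal D_+-\mathcal D_-$. Write the pair sum in
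eq.~(\ref{red}) in Fourier space, subtracting the self-energy $Nw(0)/2$. Since
$|\hat\rho_N|\le1$, eqs.~(\ref{low}) and (\ref{high}) give
\begin{equation}\label{mf}
\frac{\ell^2H_N}{N}\ge\frac1N\sum_i\mathfrak h_i
+\lambda\mathcal D(\rho_N,\rho_N)-C\delta(q_0)-o(1),\qquad
\mathfrak h=\frac{-(1-2\epsilon)\Delta}{1-\Delta/\ell}+\omega^2|x|^2 .
\end{equation}

The right side has a bounded mean field interaction. We treat it by the method
of L\'evy-Leblond \cite{lev,lewin}. Split the particles into two groups of
nearly equal size, with empirical probability measures $\rho_A$ and $\rho_B$. In
a normalized symmetric state all distinct pairs have the same distribution, and
the diagonal terms are $O(1/N)$. Therefore
\[
\langle\mathcal D(\rho_N,\rho_N)\rangle=\langle\mathcal D_+(\rho_A,\rho_A)
-2\mathcal D_-(\rho_A,\rho_B)+\mathcal D_-(\rho_B,\rho_B)\rangle+O(1/N).
\]
Condition on the positions in group $B$, and let $\bar\rho$ be the conditional
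mean of $\rho_A$. By Jensen's inequality the first term has conditional mean at
least $\mathcal D_+(\bar\rho,\bar\rho)$. Completing a square, the other two have
conditional mean at least $-\mathcal D_-(\bar\rho,\bar\rho)$.

The kinetic form in $\mathfrak h$ is an integral of $|\psi(x)-\psi(y)|^2$
against a positive Yukawa kernel. By the triangle inequality, the conditional
expectation of $\mathfrak h_i$ for $i\in A$ is at least
$\langle\sqrt{\bar\rho},\mathfrak h\sqrt{\bar\rho}\rangle$. This is the
Hoffmann-Ostenhof argument \cite{ho}. By symmetry we obtain
\begin{equation}\label{one}
\frac{\ell^2E_N}{N}\ge\inf_{\|\varphi\|_2=1}
\big\{\langle\varphi,\mathfrak h\varphi\rangle
+\lambda\mathcal D(\rho,\rho)\big\}-C\delta(q_0)-o(1).
\end{equation}

It remains to remove the two cutoffs. Near-minimizers in eq.~(\ref{one}) have
$\langle\varphi,\mathfrak h\varphi\rangle\le C$. Let $\varphi'$ be obtained from
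$\varphi$ by a smooth Fourier cutoff at $|q|\sim\ell^{1/4}$. Then
$\|\varphi-\varphi'\|_2\to0$, and
\[
\|\nabla\varphi'\|_2^2+\omega^2\|x\varphi'\|_2^2\le
\langle\varphi,\mathfrak h\varphi\rangle+o(1).
\]
The form $\mathcal D$ is continuous on $L^1$. The infimum in eq.~(\ref{one}) is
therefore at least $e^{q_0}-o(1)$, where $e^{q_0}$ is defined by
eq.~(\ref{GP}) with the $q$ integral restricted to $|q|\le q_0$.

Near-minimizers of $e^{q_0}$ have $K\le C$ uniformly in $q_0$, because
$(W_n)_-$ is integrable. By the Sobolev inequality,
$\int|q||\hat\rho|^2\le C\|\nabla\rho\|_{3/2}^2\le CK^2$. The omitted part of
the integral is thus $O(q_0^{-1}\ln q_0)$. Letting $\kappa\to0$ and then
$q_0\to\infty$ proves part (a). $\square$

\medskip\noindent\emph{Proof of part (b).}
Let $n=2$, $\omega=0$ and $N=\lfloor\lambda\ell/\kappa\rfloor$. If
$\lambda>\Lambda_2$, part (a) gives $E_N<0$ for small $\kappa$. If
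$\lambda<\Lambda_2$, it gives only $E_N\ge-o(N/\ell^2)$, and we must prove
$H_N\ge0$ exactly.

Choose $\zeta>0$ with $\lambda e^{2\zeta}<\Lambda_2$. Let $\tilde H$ be the
Hamiltonian with coupling $\tilde\kappa=\kappa/(1-\zeta\kappa)$. Its length
scale is $\ell e^{-2\zeta}$, so part (a) gives
\begin{equation}\label{tilde}
H_N=(1-\zeta\kappa)\tilde H+\zeta\kappa T,\qquad\tilde H\ge-o(N/\ell^2).
\end{equation}
Take a smooth even $\xi\ge0$ that equals one on the unit ball and has compact
support. Put $S=N^{-2}\sum_{i\ne j}\xi((x_i-x_j)/\ell)$. By eq.~(\ref{crude}),
for every $\sigma>0$,
\begin{equation}\label{S}
N\ell^{-2}\,\mathbf 1(S\ge\sigma)\le C\sigma^{-1}\ell N^{-1}T\le C_\sigma\kappa T .
\end{equation}
Let $\chi_1(S)^2+\chi_2(S)^2=1$ be a smooth partition, with $\chi_1$ supported
in $S\ge\sigma$ and $\chi_2$ in $S\le2\sigma$. Since
$|\nabla S|^2\le C/(N\ell^2)$, the IMS localization error is at most
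$C_\sigma N^{-1}\ell^{-2}\mathbf 1(S\ge\sigma)$. Eqs.~(\ref{tilde}) and
(\ref{S}) then give, at fixed $\sigma$,
\begin{equation}\label{ims}
\langle\Psi,\tilde H\Psi\rangle\ge
\langle\chi_2\Psi,\tilde H\chi_2\Psi\rangle-o(\kappa)\langle\Psi,T\Psi\rangle .
\end{equation}

We show that the first term on the right is nonnegative for a small fixed
$\sigma$. Apply the Proposition to $\tilde H$ with $J=J_1$, drop the repulsive
term, and rescale lengths by $\ell$. This gives
\[
\ell^2\tilde H\ge\sum_i\big[c\min(-\Delta_i,1)-V_i(x_i)\big],\qquad
V_i(x)=\frac CN\sum_{j\ne i}(1+|x-x_j|)^{-3}.
\]
Fix the coordinates $x_j$, $j\ne i$, such that $\chi_2\Psi$ does not vanish
identically in $x_i$. Since $S\le2\sigma$, no ball of diameter one contains more
than $2\sqrt\sigma N$ of them. Hence
$\|V_i\|_\infty\le C(\sqrt\sigma\,r^3+r^{-3})$ for every $r\ge1$, and so
$\|V_i\|_\infty\le C\sigma^{1/4}$. Minkowski's inequality gives
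$\|V_i\|_{5/4}\le C$. By interpolation, $\|V_i\|_{3/2}\to0$ uniformly as
$\sigma\to0$.

Split a wave function at momentum one and apply the Sobolev inequality to the
low part. This gives
$V_i\le C(\|V_i\|_{3/2}+\|V_i\|_\infty)\min(-\Delta,1)$. For small $\sigma$ we
conclude that $\langle\chi_2\Psi,\tilde H\chi_2\Psi\rangle\ge0$.

Eqs.~(\ref{tilde}) and (\ref{ims}) now give
$H_N\ge(\zeta\kappa-o(\kappa))T\ge0$. As $E_N$ is monotone in $N$,
eq.~(\ref{main}) follows. $\square$

\medskip
We finally restore the Newtonian tail, with $R$ measured in units of $a$. The
tail binds any two particles weakly, so parts (b) and (c) concern the power law
alone. Part (a) is more robust. Replacing $r^{-n-1}$ by $R^{-n}r^{-1}$ for $r>R$
changes the pair potential by at most $\kappa R^{-n-1}$. If $R/\ell\to\infty$,
this changes $E_N$ by $o(N/\ell^2)$, and part (a) holds as stated.

For any $R\ge2$, we can also sum eq.~(\ref{crude}) over dyadic shells. The
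attraction from distances below $R$ is then at most $C\kappa R\,T$ for $n=1$,
$C\kappa\ln R\;T$ for $n=2$, and $C\kappa T$ for $n\ge3$, whatever the value of
$N$. As an example take $^{133}$Cs, for which
$2Gm^3/\hbar^2\approx1.3\times10^{-18}\,\mathrm{cm}^{-1}$. With $a=10^{-6}$\,cm
and a compactification length of $200\,\mu$m, as in Ref.~\cite{src}, we get
$\kappa R\approx5\times10^{-16}$ for $n=1$ and
$\kappa\ln R\approx5\times10^{-15}$ for $n=2$. At such values the LED part of
the force cannot bind a hard-sphere gas at any occupation number.

\section{Conclusion}

For hard-sphere bosons, the occupation number at which short-range gravity binds
the gas depends sharply on the number of extra dimensions. It is of order
$1/\kappa$ for $n=1$, it is given by eq.~(\ref{main}) for $n=2$, and it is
infinite for $n\ge3$. For $n=1$ and $n=2$ the energy on either side of the
threshold is given by eq.~(\ref{GP}). These statements hold for the $N$-body
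Hamiltonian, without a mean field assumption and without tuning the scattering
length to zero.

We have not evaluated $\Lambda_2$ in closed form, and we have studied only the
ground state energy. The collective modes and dynamics of the logarithmic GPE
remain to be examined. So do soft cores, for which Lemma 2 has no immediate
analogue and dense clusters might bind before the dilute cloud does.

\end{document}
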